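\documentclass[aps,floats,showkeys,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\acal}{{\cal A}}
\newcommand{\jcal}{{\cal J}}
\newcommand{\mcal}{{\cal M}}
\newcommand{\ncal}{{\cal N}}
\newcommand{\wcal}{{\cal W}}
\newcommand{\afr}{{\mathfrak a}}
\newcommand{\tfr}{{\mathfrak t}}

\begin{document}

\title{Spontaneous CP Violation from 5-dimensional Theories;\\
a Complete Classification for Simple Gauge Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every simple gauge group and every pair of orbifold reflections on $S_1/Z_2$,
including those that mix particles and anti-particles, we decide whether the vacuum
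expectation value of the extra component of the gauge field can break CP spontaneously.
The answer is a list of eight families of boundary conditions. Outside the list every CP
symmetry of the action survives in every such background, whatever the matter content.
For each entry of the list we construct an anomaly-free, CP-invariant theory in which all
absolute minima of the one-loop potential violate every generalized CP. Two small models
are minimized exactly: an $SU(3)$ theory with a single triplet, and an $SO(11)$ theory
whose CP-violating vacuum has unbroken $SO(10)$ and exactly three chiral families.
\end{abstract}

\keywords{gauge theories, extra dimensions, boundary conditions, Wilson lines, CP violation}
\maketitle

\section{Introduction}

The Standard Model describes CP violation by complex Yukawa couplings and leaves their
origin unexplained. In a 5-dimensional (5D) gauge theory the phases could instead be
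generated dynamically, since the extra component $A_4$ of the gauge field acquires a vacuum
expectation value (vev) through the Hosotani mechanism~\cite{Hosotani}. This idea has been
explored in several settings:
\begin{itemize}
\item Cosme, Fr\`ere and Lopez Honorez obtained CP-violating mass matrices from an
externally imposed Wilson line~\cite{Cosme}.
\item Grzadkowski and Wudka showed that the one-loop vacuum of QED on a circle can break CP
when two fermions are present~\cite{GW1}.
\item Adachi, Lim and Maru argued that the Higgs vev breaks CP in $SU(3)$ gauge-Higgs
unification on $S_1/Z_2$~\cite{ALM}.
\item Fr\`ere, Libanov and Mollet studied $SU(2)$ models on a torus, taking into account
that CP may be accompanied by a gauge rotation~\cite{FLM}.
\end{itemize}

The work closest to ours is Ref.~\cite{GW2}. It constructs the general boundary conditions
(BC) on $S_1/Z_2$ that mix fermions with their charge conjugates, with the aim of combining
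spontaneous CP violation (SCPV) with a chiral light sector. It concludes that any non-zero
vev of $A_4$ violates CP. This criterion is not gauge invariant, because the vev and its CP
image may describe the same state. The equivalence classes of orbifold BC and their vacua
have been studied extensively~\cite{HHHK,classes}, and conjugating BC continue to be used in
neutrino models~\cite{AAF}. To our knowledge, however, it has not been determined which BC
allow SCPV.

In this paper we solve that problem for all simple gauge groups. We show that {\em a Wilson
line can break CP spontaneously if and only if the subgroups left unbroken at the two fixed
points appear in Table~\ref{list}}. Necessity holds for arbitrary matter and does not use
perturbation theory. Sufficiency is established for the absolute minima of the one-loop
potential. The mechanism proposed in~\cite{GW2}, in which both reflections act as charge
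conjugation on a group with complex representations, turns out to be almost incompatible
with chirality. Other entries of the table do not have this defect, and we use one of them
to obtain three chiral families together with SCPV.

Section~\ref{general} sets up the theory and gives a gauge-invariant test of CP. The
classification is derived in Section~\ref{solution} and illustrated in
Section~\ref{examples}. Chiral zero modes are the subject of Section~\ref{chiral}, and
Section~\ref{summary} collects our conclusions. A property of Wilson loops that we use
throughout is proved in the appendix.

\section{General considerations}
\label{general}

\subsection{The Lagrangian and the boundary conditions}

Let $G$ be a compact simple group with center $Z$. We take $G$ simply connected, so that
$SO(N)$ as a gauge group means $Spin(N)$, and we name subgroups only up to coverings. The
group $Sp(N)$ has rank $N$. The fixed points are $y_0=0$ and $y_1=\ell=L/2$, and
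$D_M=\partial_M+A_M$ with $A_M$ anti-Hermitian.

Dirac fermions $\Psi$ in a representation $R$, with Hermitian mass matrix $M$, are collected
in a left-handed Weyl field $\chi=(\Psi_L,(\Psi_R)^c)$. It transforms in the representation
$\rho$ on $V=R\oplus\bar R$, which preserves the antisymmetric pairing $\omega$ between $R$
and $\bar R$. On the interval $0<y<\ell$,
\beq
{\cal L}=-\frac1{4g_5^2}F^a_{MN}F^{a\,MN}+i\chi^\dagger\bar\sigma^\mu D_\mu\chi
-\frac12\left[\omega\big(\chi,(D_4+\mcal)\chi\big)+{\rm H.c.}\right],
\qquad \mcal=\diag(M,-M^*)\,.
\label{lag}
\eeq
The BC are
\beq
\chi(y_i-y)=B_i\,\chi(y_i+y)\,,\qquad
(A_\mu,A_4)(y_i-y)=(\theta_iA_\mu,-\theta_iA_4)(y_i+y)\,,
\label{bc}
\eeq
where $\theta_0,\theta_1$ are involutive automorphisms of $G$, inner or outer~\cite{HMR}, and
\beq
B_i=B_i^\dagger=B_i^{-1}\,,\qquad \omega(B_iu,B_iv)=-\omega(u,v)\,,\qquad
B_i\,\rho(g)B_i=\rho(\theta_ig)\,.
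\eeq
Ordinary parity matrices $P_i$ correspond to $B_i=\diag(P_i,-P_i^*)$, while off-diagonal
blocks mix $\Psi$ with $\Psi^c$. A translation by $L$ acts as $B_1B_0$. These conditions
include all those of~\cite{GW2}. A mass that is constant on the covering circle requires
$\{B_i,\mcal\}=0$; we assume this only when computing the potential.

\subsection{Gauge invariance}

At $y_i$ a gauge transformation must lie in the subgroup $K_i$ fixed by $\theta_i$, which is
connected~\cite{Helgason}. A background $A_4(y)$ enters only through
$W={\rm P}\exp(-\int_0^\ell A_4\,dy)$, and $W$ is gauge equivalent to $k_1Wk_0^{-1}$ for
$k_i\in K_i$. The inequivalent backgrounds thus form the space
\beq
\wcal=K_1\backslash G/K_0\,.
\eeq
If some $\theta_i$ is the identity, $\wcal$ is a point and there is nothing to discuss. The
change of variables that removes $A_4$ replaces $K_1$ by $W^{-1}K_1W$ and $B_1$ by
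$B_1^W=\rho(W)^{-1}B_1\rho(W)$. Hence each $\theta_i$ matters only up to conjugation in $G$.

To treat inner and outer reflections together, let $\hat G=G\rtimes{\rm Out}(G)$, with
${\rm Out}(G)$ realized by the diagram automorphisms. Write $\theta_i=\Ad x_i$ with
$x_i\in\hat G$, so that $x_i^2\in Z$. The Wilson loop around the covering circle is
\beq
T(W)=W^{-1}x_1W\,x_0\,.
\eeq
Denoting conjugacy by elements of $G$ by $\sim$, we prove in the appendix that
\beq
W'\in K_1WK_0\quad\Longleftrightarrow\quad T(W')\sim T(W)\,,
\label{complete}
\eeq
and that $\wcal$ is homeomorphic to a compact convex set.

\subsection{CP}

To establish CP violation one must exclude every admissible definition of CP~\cite{GR}. We
call {\em generalized CP} any transformation that reverses the three ordinary space
coordinates, sends $y$ to $y$ or to $\ell-y$, acts on the gauge field by automorphisms
$\Ad s(y)$ with $s(y)\in\hat G$, and acts on $\chi$ by the usual spinor matrix times an
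antiunitary map $C(y)$ of $V$. Here
\beq
C\rho(g)C^{-1}=\rho(sgs^{-1})\,,\qquad \omega(Cu,Cv)=\pm\,\omega(u,v)^*\,,
\eeq
and the lower sign will always refer to $y\to\ell-y$. Arbitrary flavor rotations and
particle--anti-particle mixings are allowed. For ordinary CP, $\Ad s$ is {\em conjugating}:
it takes each representation to its complex conjugate, or equivalently
$sgs^{-1}\sim g^{-1}$ for all $g\in G$. Conjugating automorphisms are outer for
$SU(N\ge3)$, $SO(4k+2)$ and $E_6$, and inner otherwise. By SCPV we mean that the action and
the BC have a generalized CP symmetry, and that no such symmetry leaves the vacuum invariant.

The elements $s_i=s(y_i)$ lie in the same component of $\hat G$. A transformation compatible
with the BC of the gauge field acts on the Wilson line in one of two ways:
\beq
\begin{array}{lll}
y\to y: & \gamma W=s_1Ws_0^{-1}\,, & s_iK_is_i^{-1}=K_i\,,\\[2pt]
y\to\ell-y:\quad & \gamma W=s_1W^{-1}s_0^{-1}\,,\quad & s_iK_{1-i}s_i^{-1}=K_i\,.
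\end{array}
\label{gamma}
\eeq
Let $\Gamma$ be the group of transformations of $\wcal$ induced by all the maps
(\ref{gamma}). It depends only on $(G,K_0,K_1)$. Since $K_i$ determines $x_i$ up to a factor
in $Z$, substitution gives
\beq
T(\gamma W)\sim z\,s_0\,T(W)^{\pm1}s_0^{-1}\,,\qquad z\in Z\,.
\label{Tgamma}
\eeq
For $y\to y$ the factor $z$ comes from the central elements $z_i$ in
$s_i^{-1}x_is_i=z_ix_i$. By (\ref{complete}), a CP symmetry of the action survives in the
background $W$, after a compensating gauge transformation, if and only if
\beq
T(\gamma W)\sim T(W)\,.
\label{test}
\eeq
This replaces the condition $\langle A_4\rangle=0$ of~\cite{GW2}.

We also need a quantity that excludes all generalized CP symmetries at once. Define
\beq
\acal_W=B_1^WB_0\,,\qquad \jcal(W)=\im\tr_V(\mcal\acal_W)\,.
\label{J}
\eeq
Suppose that some generalized CP preserves the background, and use the variables in which
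$A_4=0$. Invariance of (\ref{lag}) requires
$C^{-1}(\partial_yC)+C^{-1}\mcal C=\pm\mcal$. The first term is anti-Hermitian and the others
are Hermitian, so $C$ is constant and $C\mcal C^{-1}=\pm\mcal$. For the upper sign $C$
commutes with $B_0$ and $B_1^W$, and therefore $t=\tr(\mcal\acal_W)$ is real. For the lower
sign $C$ interchanges $B_0$ and $B_1^W$, so that $t^*=-\tr(\mcal B_0B_1^W)=-t^*$ and $t=0$.
Thus {\em if $\jcal(W)\ne0$, every generalized CP is violated}.

\subsection{The effective potential}

When $\{B_i,\mcal\}=0$ the matrices $\mcal$ and $\acal_W$ commute. A pair of eigenvalues
$(m,e^{i\varphi})$ gives Kaluza-Klein (KK) modes with squared masses
$m^2+(2\pi n+\varphi)^2/L^2$, and the orbifold projection halves their $W$-dependent vacuum
energy. The standard one-loop sum~\cite{Hosotani,HHHK,Takenaga} is then, up to a constant,
$V_{\rm eff}=3v/(8\pi^2L^4)$ with
\beq
v(W)=\sum_{k=1}^\infty\frac1{k^5}
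\Big\{2\tr_V\big[h(kL|\mcal|)\,\acal_W^k\big]-3\tr(\Ad T)^k\Big\},
\qquad h(x)=e^{-x}\Big(1+x+\frac{x^2}3\Big).
\label{pot}
\eeq
Note that $0<h(x)\le1$ for $x\ge0$.

\section{General solution for the boundary conditions that allow SCPV}
\label{solution}

The possible $K_i$ are given by Cartan's list~\cite{Helgason}. For $G=SU(N)$, $SO(N)$ and
$Sp(N)$ we write, respectively,
\beq
H_p=S(U(p)\times U(N-p))\,,\quad SO(p)\times SO(N-p)\,,\quad Sp(p)\times Sp(N-p)\,,
\qquad 1\le p\le N/2\,.
\eeq
This subgroup commutes with a parity matrix $P$ whose $-1$ eigenspace is a $p$-plane. The
other subgroups of the classical groups are $SO(N)$ and $Sp(N/2)$ in $SU(N)$, and $U(n)$ in
$SO(2n)$ or $Sp(n)$; the last commutes with a generator $I$ obeying $I^2=-1$. The outer
reflections are those that leave unbroken $SO(N)$ or $Sp(N/2)$ in $SU(N\ge3)$, $H_p$ with
$p$ odd in $SO(2n)$, and $Sp(4)$ or $F_4$ in $E_6$. In $E_7$ the subgroups are $SU(8)$ and
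$E_6\times U(1)$, for which $x^2=-1$ on the ${\bf56}$, and $SO(12)\times SU(2)$, for which
$x^2=1$ and $\tr_{\bf56}x=\pm8$. For $SO(8)$ one must add the images under triality.

\begin{table}[h]
\begin{tabular}{|c|l|l|l|l|}\hline
 & $G$ & $K_0$ & $K_1$ & order parameter $f$\\ \hline
1 & $SU(N)$, $N\ge3$ & $SO(N)$ or $Sp(N/2)$ & $SO(N)$ or $Sp(N/2)$ & $\im\tr T^2$\\
2 & $E_6$ & $Sp(4)$ or $F_4$ & $Sp(4)$ or $F_4$ & $\im\tr_{\bf27}T$\\ \hline
3 & $SU(2n)$, $SO(2n)$, $Sp(2n)$ & $H_p$, any $p$ & $H_n$ & $\tr(W^{-1}P_1WP_0)$\\
4 & $SU(2n)$ & $H_n$ & $SO(2n)$ & $i^n\det(e_1,\dots,e_n,e_1^*,\dots,e_n^*)$\\
5 & $SO(N)$ & $H_p$ & $H_p$, same $p$ & $\det(e_a\cdot e'_b)$\\
6 & $SO(2n)$ & $H_p$, $p$ even & $U(n)$ & ${\rm Pf}(e_a\cdot I_1e_b)$\\
7 & $Sp(n)$; $SO(2n)$, $n$ even & $U(n)$ & $U(n)$ & $\tr(W^{-1}I_1WI_0)$\\
8 & $E_7$ & $SU(8)$ or $E_6\times U(1)$ & $SU(8)$ or $E_6\times U(1)$ & $\tr_{\bf56}T$\\ \hline
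\end{tabular}
\caption{The BC that allow SCPV, up to isomorphisms of $G$ (including triality), separate
conjugation of each $K_i$, and $K_0\leftrightarrow K_1$. The $e_a$ are the images under $W$
of an orthonormal basis of the plane defining $K_0$, and the $e'_b$ are an orthonormal basis
of the plane defining $K_1$. For $SU(4)=Spin(6)$ with an $Sp(2)$ subgroup, $f$ is to be
taken from row 3 or 5.}
\label{list}
\end{table}

We will prove the following two statements.
\begin{itemize}
\item[(A)] If $(G,K_0,K_1)$ is not in Table~\ref{list}, then $\Gamma$ is trivial.
Consequently every generalized CP symmetry of the action is unbroken in every background
$A_4$.
\item[(B)] If $(G,K_0,K_1)$ is in Table~\ref{list}, there is an anomaly-free set of massive
Dirac fermions such that the action and the BC have a CP symmetry with $\Ad s$ conjugating,
while $\jcal\neq0$ at every absolute minimum of (\ref{pot}).
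\end{itemize}

\subsection{Boundary conditions that forbid SCPV}
\label{forbid}

The triples absent from the table fall into four cases. In each we show that all the maps
(\ref{gamma}) act trivially on $\wcal$.

\subsubsection{$SO(N)$ with $H_p$ and $H_q$, $p<q<N/2$}

A point of $\wcal$ is a pair of oriented planes $E,F\subset{\mathbb R}^N$, of dimensions $p$
and $q$, modulo $SO(N)$. The $K_i$ have different dimensions, so $y\to\ell-y$ does not occur.
Each $\Ad s_i$ is induced by an element of $O(N)$ that preserves the corresponding plane.
This holds also for $N=8$, where triality does not preserve the class of $H_p$ for $p<4$.
Thus $\gamma$ can only reverse some of the orientations of $(E,F,{\mathbb R}^N)$. It suffices
to produce every such reversal by an isometry preserving $E$ and $F$.

Since $q>p$ and $p+q<N$, both $F\cap E^\perp$ and $F^\perp\cap E^\perp$ contain unit vectors.
Reflections in them change the three orientations by $(+,-,-)$ and $(+,+,-)$. Next let
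$\Pi_E,\Pi_F$ be the projectors and $e\in E$ an eigenvector of $\Pi_E\Pi_F$. The span of $e$
and $\Pi_Fe$ is invariant under both projectors and meets $E$ in a line. The map equal to
$-1$ on this span and $+1$ on its complement therefore preserves both planes and reverses
$E$. These three isometries generate all eight sign patterns.

From now on these triples are excluded.

\subsubsection{Two inner reflections}

Here $x_i\in G$, and no triple with $G=SO(4k)$ remains. Choose $s_i$ so that $\Ad s_i$ is a
conjugating automorphism that inverts a maximal torus containing $x_i$, and call the
resulting map $\gamma_c$. Then
\beq
T(\gamma_cW)=s_0\,W^{-1}x_1^{-1}Wx_0^{-1}\,s_0^{-1}\sim x_0W^{-1}x_1W\sim T(W)\,.
\label{chev}
\eeq
Maps with $y\to\ell-y$ exist only if an automorphism takes $K_0$ to $K_1$. For the remaining
triples the two subgroups are then conjugate in $G$, so we may take $x_0=x_1$. One such map
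is $W\to W^{-1}$, and $T(W^{-1})\sim T(W)$ by cyclic permutation. Composing with these two
trivial elements of $\Gamma$, we are left with $y\to y$ and $s_i\in G$.

Now (\ref{Tgamma}) reads $T\to z_0z_1T$, where $z_ix_i\sim x_i$. Squaring this relation gives
$z_i^2=1$. This settles $SU(2n+1)$, $G_2$, $F_4$, $E_6$ and $E_8$, whose centers have odd
order. The other remaining groups have a single central element of order two. We have $z_i=1$
whenever $x_i$ has non-zero trace in a representation where that element is $-1$. This
applies to
\begin{itemize}
\item $H_p$ with $p\ne N/2$ in $SU(N)$ or $Sp(N)$, using the defining representation;
\item $U(n)$ in $SO(2n)$ with $n$ odd, where the half-spinor traces are
$2^{n/2-1}(1\pm i^n)$;
\item $SO(12)\times SU(2)$ in $E_7$, using the ${\bf56}$.
\end{itemize}
The only pairs outside the table that are not yet covered are $U(N)$ with $H_p$ in $Sp(N)$,
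and $SO(12)\times SU(2)$ with one of the other two subgroups of $E_7$. For these
$x_0^2x_1^2=-1$, so $T^{-1}=-x_0W^{-1}x_1W\sim-T$. In both groups every element is conjugate
to its inverse. Hence $-T\sim T$, and (\ref{test}) always holds.

\subsubsection{One inner and one outer reflection}

Let $x_0\in G$ and $x_1\in G\delta$, with $\delta$ a diagram automorphism of order two. Then
$T\in G\delta$, and $y\to\ell-y$ does not occur. The component of the $s_i$ commutes with
that of $x_1$, so it is $G$ or $G\delta$. Thus $s_0=g$ or $s_0=gT$ with $g\in G$, and in
either case (\ref{Tgamma}) reduces to $T\to zT$.

Conjugation by central elements shows that $zT\sim T$ for $z$ in
$Z'=\{c^{-1}\delta(c):c\in Z\}$. For $SU(2n+1)$ and $E_6$ we have $Z'=Z$ and we are done.
Otherwise $Z'$ has index two. It consists of the squares in $Z$ for $SU(2n)$, and of the
elements acting trivially on the vector for $SO(2n)$.

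Every element of $G\delta$ is conjugate to some $t\delta$ with $t$ in the fixed group
$G^\delta$~\cite{Meinrenken}. That group is symplectic, odd orthogonal or $F_4$, so $t$ is
conjugate to $t^{-1}$ within it. Therefore
\beq
T\sim T^{-1}=x_0^{-1}W^{-1}x_1^{-1}W\sim(x_0^2x_1^2)^{-1}\,T\,,
\eeq
and $\Gamma$ is trivial whenever $x_0^2x_1^2\notin Z'$. Three families have to be examined.
\begin{itemize}
\item $SO(2n)$ with $U(n)$ and $H_p$, $p$ odd. On the vector $x_0^2=-1$ and $x_1^2=1$, so
$x_0^2x_1^2\notin Z'$.

\item $SU(2n)$ with $H_p$ and $Sp(n)$. Take $x_0=e^{i\pi p/2n}P_0$ and $x_1=\delta$. For odd
$p$, $x_0^2\notin Z'$. For even $p$ we check that $z\in Z'$. The normalizer of $Sp(n)$ in
$\hat G$ is generated by $Sp(n)$, $Z$ and $\delta$, so $z_1\in Z'$. Comparing eigenvalues,
$z_0$ is $1$ or $x_0^{-2}$, with a possible extra factor $-1$ if $p=n$. For even $p$ all of
these are squares in $Z$.

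\item $SU(2n)$ with $H_p$ and $SO(2n)$, $p<n$. Given $W$, there is a real unit vector
orthogonal to the real and imaginary parts of $e_1,\dots,e_p$. Let $O$ be the reflection in
it, and take $s_1=e^{i\pi/2n}O$, $s_0=1$. This multiplies $T$ by the generator $e^{-i\pi/n}$
of $Z$. But $s_1$ commutes with $WP_0W^{-1}$, so $s_1W\in WK_0$. Hence
$e^{-i\pi/n}T\sim T$ for every $W$.
\end{itemize}

\subsubsection{Two outer reflections}

For $SU(N)$ and $E_6$ all such pairs are in the table. For $SO(2n)$, pairs in the same
component of $\hat G$ are in the table or in case 1. There remains $SO(8)$ with $x_0$ and
$x_1$ in different components, so that $T\in G\tau$ with $\tau$ a diagram automorphism of
order three. Then $T\sim t\tau$ with $t\in G^\tau=G_2$~\cite{Meinrenken}. All diagram
automorphisms fix this $G_2$ pointwise, so (\ref{Tgamma}) gives
$T(\gamma W)\sim zt^{\pm1}\tau$. The element $t$ is conjugate to $t^{-1}$ in $G_2$, and every
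$z$ has the form $c^{-1}\tau(c)$ with $c\in Z$. Hence (\ref{test}) holds.

This proves (A). The argument used only the gauge symmetry. It therefore holds with arbitrary
additional matter, boundary interactions or warping, provided $A_4$ is the only field whose
vev can affect CP and the gauge groups at the fixed points are the full $K_i$.

\subsection{Order parameters}

For each row of the table we now exhibit a map $\gamma$ with $y\to y$ and $\Ad s_i$
conjugating, such that the real, gauge-invariant function $f$ obeys
\beq
f(\gamma W)=-f(W)\,,\qquad f\not\equiv0\,.
\label{odd}
\eeq

In rows 1 and 2 we have $T\in G$, and both $\theta_i$ are conjugating. The choice $s_i=x_i$
gives $T\to\theta_0(T)$, which conjugates all traces, so $f$ is odd.

In row 1 each $\theta_i$ can be taken to be $g\to g^*$ or, for $N=2n$,
$g\to\epsilon g^*\epsilon^{-1}$ with $\epsilon=1_n\otimes i\sigma_2$. If both are of the first
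kind let $W$ be any diagonal matrix in $SU(N)$. Otherwise let $W=D\otimes1_2$ with $D$
diagonal in $SU(n)$. In both cases $T^2$ is a fixed phase times $W^{-4}$. The traces of
special unitary matrices of size at least three cover an open set of the complex plane, so
$f\not\equiv0$. The exception $n=2$ is the one mentioned in the caption.

In row 2 we can take $x_i=t_i\delta$, with both $t_i$ in one maximal torus of $F_4$. Since
$t_i^2\in Z\cap F_4$ is trivial, $x_1x_0$ squares to one, and its trace in the ${\bf27}$ is an
odd integer. A central $W\ne1$ multiplies this trace by $e^{\pm2\pi i/3}$, so $f\not\equiv0$.

In rows 3--8 the sign of $f$ is changed by an element of $G$ acting at one fixed point only.
It is an element that sends $P_1\to-P_1$ in row 3; the element $e^{i\pi/2n}O$, with $O$ a
real reflection, in row 4; a rotation reversing the orientation of the $p$-plane in rows 5
and 6; an element that sends $I_1\to-I_1$ in row 7; and one that sends
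$x_1\to x_1^{-1}=-x_1$ in row 8. None of these functions vanishes identically:
\begin{itemize}
\item in row 3 place the $p$-plane inside the $n$-plane;
\item in row 4 take an $n$-plane that contains no non-zero real vector;
\item in row 5 let the two planes coincide, and in row 6 take the plane invariant under $I_1$;
\item in row 7, $f$ is a matrix element of the irreducible adjoint representation between
non-zero vectors;
\item in row 8 take $x_0$ and $W^{-1}x_1W$ in a common torus, so that $T^2=1$ and $f=\pm8$
or $\pm56$.
\end{itemize}
These inner maps are already conjugating, except for $SU(N\ge3)$ and $SO(4k+2)$. For those
groups there is also an outer map, given at each end by complex conjugation or by an improper
rotation that normalizes $K_i$. By inspection it sends $f\to\pm f$. Either this map or its
product with the inner one satisfies (\ref{odd}).

\subsection{Vacuum expectation values}

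We can now prove (B). Since $\wcal$ is homeomorphic to a compact convex set, $\gamma$ has a
fixed point by Brouwer's theorem. We move this point to $W=1$ by conjugating $\theta_1$.
After a gauge transformation we then have $s_0=s_1=s$, with $\Ad s$ commuting with both
$\theta_i$. The elements with this property form a compact Lie group whose identity component
lies in $K_0\cap K_1$. Each component of such a group contains an element of finite order, so
we may assume $s^{2d}=1$ for some integer $d\ge1$.

Let $r$ be a unitary representation of the group $G'$ generated by $G$ and $x_1x_0$, and let
$a=e^{i\alpha}r(x_1x_0)$ with $\alpha$ real. Our building block is a pair of Dirac multiplets
with
\beq
R=r\oplus(r\circ\theta_0)\,,\qquad
M=\begin{pmatrix}m&0\\0&-m\end{pmatrix},\qquad
P_0=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
P_1=\begin{pmatrix}0&a\\a^{-1}&0\end{pmatrix}.
\label{block}
\eeq
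One checks that $P_iR(g)P_i=R(\theta_ig)$ and $\{P_i,M\}=0$. The block is equivalent to one
massive Dirac multiplet on the covering circle. The Wilson line replaces $a$ by
$e^{i\alpha}r(T)$. For a finite collection $V_0$ of blocks with a common mass $m>0$ we
therefore find
\beq
\tr_{V_0}\acal_W=4\re u(W)\,,\qquad \jcal=4m\im u(W)\,,\qquad
u(W)=\sum_{\rm blocks}e^{i\alpha}\tr r(T(W))\,.
\eeq

Every complex number is a finite sum of phases, so $u$ can be any linear combination of
characters of $G'$. On the component containing $T$, conjugacy under $G'$ is the same as
conjugacy under $G$. By (\ref{complete}), $\wcal$ is then a closed subset of the space of
conjugacy classes of $G'$. The Peter-Weyl theorem implies that $u$ can approximate any
continuous function on $\wcal$ uniformly. We normalize $\max|f|=1$ and choose the blocks so
that
\beq
\big|u-(-f^2+if)\big|<\tfrac18\quad\hbox{on }\wcal\,.
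\label{approx}
\eeq

Next we add the CP images. For $j=0,\dots,2d-1$ let $V_j$ be obtained from $V_0$ by replacing
$\rho(g)$ with $\rho(s^{-j}gs^j)$ and then complex conjugating $\rho$, $\omega$, $B_i$ and
$\mcal$ a total of $j$ times. Complex conjugation $V_j\to V_{j+1}$, with $V_{2d}=V_0$, is a
$y$-independent CP symmetry of the action and of the BC. Constant masses for all fermions are
compatible with the gauge symmetry, the BC and this CP. A Pauli-Villars regulator therefore
preserves all three, and there are no anomalies.

Take $\nu$ copies of $\bigoplus_jV_j$. Since $V_j$ sees the Wilson line $\gamma^{-j}W$,
\beq
\frac{v(W)}{16\,d\,\nu\,h(mL)}=\frac1{2d}\sum_j\re u(\gamma^{-j}W)+\Delta(W)\,,\qquad
\frac{\jcal(W)}{8\,d\,\nu\,m}=\frac1{2d}\sum_j(-1)^j\im u(\gamma^{-j}W)\,.
\label{total}
\eeq
The remainder $\Delta$ contains the fermionic terms with $k\ge2$ and the gauge contribution.
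It obeys
\beq
|\Delta|\le c_1\,\frac{h(2mL)}{h(mL)}+\frac{c_2}{\nu\,h(mL)}\,,
\eeq
with $c_{1,2}$ independent of $m$, $\nu$ and $W$, because $h$ is decreasing. Choosing first
$m$ and then $\nu$ large gives $|\Delta|<1/8$. By (\ref{odd}) and (\ref{approx}), the first
expression in (\ref{total}) now differs from $-f^2$ by less than $1/4$, so $f^2>1/2$ at each
of its absolute minima. The second differs from $f$ by less than $1/8$, so $\jcal\ne0$ at all
of these minima. This proves (B).

\section{Simple examples}
\label{examples}

\subsection{Conventional boundary conditions}

Suppose that both reflections are inner and do not mix different multiplets. Each irreducible
Dirac multiplet $R$ then has $P_i=\eta_iR(x_i)$, with phases $\eta_i$, and we allow it a real
$Z_2$-odd mass. A conjugating automorphism is implemented on $R$ by an antiunitary map. For
the automorphisms that define $\gamma_c$ this map sends $P_i$ to
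$\eta_i^*R(x_i)^{-1}=P_i^\dagger=P_i$. Thus $\gamma_c$ is a CP symmetry of the action.
Equation (\ref{chev}) holds for any two inner reflections, so this symmetry is never broken.
For the inner entries of Table~\ref{list}, mixing among flavors or between particles and
anti-particles is therefore indispensable.

The model of Ref.~\cite{ALM} is of this conventional type, with $G=SU(3)$ and
$K_0=K_1=SU(2)\times U(1)$. It is also absent from the table. The unbroken symmetry can be
seen directly. The transformation $A_4\to-A_4^T$ used there reverses the vev along
$\lambda_6$, but the gauge transformation $\diag(-1,-1,1)$ restores it. We thus disagree with
the conclusion of~\cite{ALM} that this vev breaks CP.

\subsection{One $SU(3)$ triplet}

The proof of (B) uses many heavy fields, but in specific cases very few are needed. Take
$G=SU(3)$ and $\theta_0(g)=\theta_1(g)=g^*$, which belongs to row 1. Add one triplet of mass
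$m>0$, with $B_0=B_1$ exchanging ${\bf3}$ and $\bar{\bf3}$.\footnote{The regulator supplies
the half-integer Chern-Simons term that a single triplet requires. This term respects CP and
does not contribute to (\ref{pot}).} These are the (P1--R2) conditions of~\cite{GW2}. Complex
conjugation of $V$ is a CP symmetry. The loop $T=W^{-1}W^*$ runs over all conjugacy classes
of $SU(3)$, and up to a constant
\beq
v=\sum_{k\ge1}\frac1{k^5}\left[4h(kmL)\re\tr T^k-3|\tr T^k|^2\right],\qquad
\jcal=2m\im\tr T\,.
\eeq

We compare $v$ term by term with its value at $T_\pm=e^{\pm2\pi i/3}$. Each gauge term is
smallest there. So is each fermionic term with $k$ not divisible by 3, since
$\re\tr g\ge-3/2$ on $SU(3)$. For the other terms let $\lambda_a$ be the eigenvalues of $T$
and put $D=9-|\tr T|^2=\sum_{a<b}|\lambda_a-\lambda_b|^2$. From
$\lambda_1^3=(\lambda_1/\lambda_2)(\lambda_1/\lambda_3)$ we get
\beq
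|\lambda_1^{3j}-1|^2\le2j^2\left(|\lambda_1-\lambda_2|^2+|\lambda_1-\lambda_3|^2\right).
\eeq
Summing over the three eigenvalues gives $3-\re\tr T^{3j}\le2j^2D$. Keeping only the $k=1$
gauge term,
\beq
v(T)-v(T_\pm)\ge\left(3-\frac{8\,\zeta(3)}{243}\right)D\,.
\eeq
The coefficient is positive, $D$ vanishes only on the center, and $v(1)>v(T_\pm)$. For every
$m>0$ the absolute minima are therefore exactly $T_\pm$, where $\jcal=\pm3\sqrt3\,m$.

One multiplet thus suffices for SCPV, whereas the Abelian models of~\cite{GW1,GW2} need two.
The preference of periodic triplets for a complex element of the center is known from QCD on
a circle~\cite{circle}. The outer reflections allow these vacua to exist on the orbifold.

\section{Conditions for chiral zero modes}
\label{chiral}

Let $\Lambda_0$ be the $+1$ eigenspace of $B_0$, and $\Lambda_1$ the image under
$e^{\ell\mcal}$ of the $+1$ eigenspace of $B_1^W$. A massless mode has the form
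$e^{-\mcal y}\chi(0)$ with $\chi(0)$ in $\ncal=\Lambda_0\cap\Lambda_1$. Both $\Lambda_i$ are
maximal subspaces on which $\omega$ vanishes, so $\omega$ identifies
$V/(\Lambda_0+\Lambda_1)$ with the dual of $\ncal$. For the characters of the unbroken group
$K_0\cap W^{-1}K_1W$ this gives
\beq
{\rm ch}\,\ncal-({\rm ch}\,\ncal)^*={\rm ch}\,\Lambda_0+{\rm ch}\,\Lambda_1-{\rm ch}\,V\,.
\eeq
The left side is imaginary. The spaces $\Lambda_0$ and $\Lambda_1$ are representations of
$K_0$ and $W^{-1}K_1W$, so the right side is real unless one of these groups has complex
representations. Among the fixed groups of outer reflections only
$SO(4k+2)\subset SU(4k+2)$ does. Hence {\em if both reflections are outer, the zero modes are
non-chiral unless $G=SU(4k+2)$ and some $K_i=SO(4k+2)$}. This excludes chirality in row 2 and
in most of row 1, so we turn to the lower part of the table.

\subsection{An $SO(11)$ model with three families}

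Take $G=SO(11)$ with both $K_i$ isomorphic to $SO(10)$, which is row 5 with
$p=1$.\footnote{This gauge group is used for grand unification in~\cite{HY}, with the pair
$SO(10)$ and $SO(4)\times SO(7)$. That pair is not in the table.} Let $\Gamma_a$ be the
Hermitian $32\times32$ Dirac matrices. The ${\bf32}$ is pseudoreal. It has an invariant
antisymmetric form and a corresponding antiunitary map $q$ that commutes with $G$. Each
$i\Gamma_a$ is, up to sign, the product of the other ten matrices and so belongs to $G$.
Consequently $\Gamma_a$ reverses the form and anticommutes with $q$.

For a Dirac ${\bf32}$ we can write $V={\bf32}\otimes{\mathbb C}^2$, with the symmetric form
$\delta_{ab}$ on ${\mathbb C}^2$. Fermion number is then the Pauli matrix $\sigma_2$, so
$\sigma_1$ and $\sigma_3$ exchange particles and anti-particles. We introduce four such
fermions:
\beq
\begin{array}{l|ccc}
 & B_0 & B_1 & \mcal\\ \hline
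\Psi_{1,2,3}\quad & \quad\Gamma_{11}\otimes\sigma_3\quad & \quad\Gamma_{10}\otimes1\quad & 0\\
\Psi_4 & \Gamma_{11}\otimes\sigma_3 & \Gamma_{10}\otimes\sigma_1 & \quad m\,(1\otimes\sigma_2)
\end{array}
\eeq
with $m>0$. There are no gauge anomalies at the fixed points, since the group there is
$SO(10)$. With $\kappa$ the complex conjugation on ${\mathbb C}^2$, the antiunitary map
\beq
C=(\Gamma_9\Gamma_{10}\,q)\otimes(\sigma_1\kappa)
\eeq
is a CP symmetry. Indeed, its first factor preserves $\Gamma_{10}$ and reverses
$\Gamma_{11}$, while its second preserves $\sigma_{1,2}$ and reverses $\sigma_3$. It
therefore commutes with $B_0$, $B_1$ and $\mcal$.

The Wilson line turns $\Gamma_{10}$ into $n\cdot\Gamma$ for a unit vector $n$. The space
$\wcal$ is parametrized by $f=n_{11}=\cos\varphi$, and CP acts as $\varphi\to\pi-\varphi$. On
the gauge field this is the analogue of the $H$ parity of $SO(5)$ models~\cite{HKT}. The
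matrix $(n\cdot\Gamma)\Gamma_{11}$ has eigenvalues $e^{\pm i\varphi}$, sixteen times each,
and $\tr(\Ad T)^k=37+18\cos2k\varphi$. The traces over ${\mathbb C}^2$ remove the fermionic
terms with odd $k$, and (\ref{J}) and (\ref{pot}) become
\beq
v=\sum_{j\ge1}\frac{\cos2j\varphi}{j^5}\left[-54+3\cdot4+4(-1)^jh(2jmL)\right],
\qquad \jcal=-64\,m\cos\varphi\,.
\eeq
Every bracket is negative. The absolute minima are therefore $\varphi=0$ and $\varphi=\pi$,
which CP exchanges. Both have $\jcal\ne0$ and an unbroken $SO(10)$.

At $\varphi=0$ the zero modes of $\Psi_{1,2,3}$ obey $\Gamma_{11}=\sigma_3=1$, so each of
these fields gives one left-handed ${\bf16}$. All modes of $\Psi_4$ have mass at least $m$.
The massless fermions are thus exactly three chiral $SO(10)$ families, and for every $m>0$
the vacuum breaks CP spontaneously.

\section{Summary and Conclusions}
\label{summary}

We have classified the BC on $S_1/Z_2$ for which the Wilson line of a simple gauge group can
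break CP spontaneously. They are those of Table~\ref{list}. In particular, SCPV of this kind
is impossible for $G_2$, $F_4$ and $E_8$, and for $SU(2n+1)$ and $E_6$ it requires both
reflections to be outer. Each entry of the table is realized at the absolute minimum of the
one-loop potential of an anomaly-free theory.

Two outer reflections allow SCPV with a single $SU(3)$ triplet, but they exclude chiral zero
modes outside $SU(4k+2)$. Inner reflections combined with particle--anti-particle mixing avoid
this obstruction, as the three-family $SO(11)$ model shows.

The classification concerns simple groups and vacua specified by $A_4$ alone. Additional
scalar vevs can provide other sources of CP violation. The existence statements refer to the
one-loop potential, and we have not addressed the further breaking of $SO(10)$ or the
generation of realistic quark mixing.

\appendix
\section{The Wilson loop determines the background}

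Here we prove (\ref{complete}). For $\theta_0=\theta_1$ it belongs to the classical theory of
symmetric spaces, and the double cosets of two involutions are described
in~\cite{Matsuki,HS}. We derive the form we need from three known facts.
\begin{enumerate}
\item[(i)] If $\afr$ is a maximal Abelian subspace of the generators that are odd under both
$\theta_i$, then $G=K_1\exp(\afr)K_0$~\cite{Matsuki}.
\item[(ii)] Let $x\in\hat G$, and let $\tfr$ be a maximal Abelian subalgebra of the algebra
fixed by $\Ad x$. The $X\in\tfr$ for which the centralizer of $e^Xx$ has dimension larger than
$\dim\tfr$ form a locally finite union of affine hyperplanes. For simply connected $G$, the
closure of each component of the complement (an alcove) is a compact polytope, which
$X\mapsto e^Xx$ maps bijectively onto the $G$-conjugacy classes in $Gx$~\cite{Meinrenken}.
\item[(iii)] For a compact Lie algebra with an involution, and a maximal Abelian subspace of
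its odd part, the reflection in any restricted root is induced by an element of the group
generated by the even part~\cite{Helgason}.
\end{enumerate}

Gauge-equivalent $W$ clearly have conjugate $T$. For the converse, (i) allows us to take
$W=e^{-X/2}$ with $X\in\afr$, so that $T=e^Xx_1x_0$. Apply (ii) with $x=x_1x_0$ and
$\tfr\supset\afr$. The hyperplanes that do not contain $\afr$ meet it in walls, which divide
it into convex cells. An open cell crosses no hyperplane, so its closure lies in a single
alcove. Distinct points of one closed cell therefore have non-conjugate $T$.

It remains to show that every $X\in\afr$ is gauge equivalent to a point of one fixed closed
cell. Let $X_0$ lie on a wall, put $W_0=e^{-X_0/2}$, and let $\mathfrak h$ be the algebra
fixed by $\Ad T(W_0)$. On $\mathfrak h$ the involutions $\theta_0$ and
$\Ad(W_0^{-1}x_1W_0)$ coincide. The space $\afr$ is maximal Abelian in their odd part,
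because any generator commuting with $\afr$ is fixed by $\Ad W_0$. The wall is $X_0$ plus the
kernel of a restricted root of $\mathfrak h$. By (iii), the reflection in this root is induced
by some $k\in K_0\cap W_0^{-1}K_1W_0$. For $Y\in\afr$,
\beq
W_0\,e^{-\Ad_kY/2}=(W_0kW_0^{-1})\;W_0e^{-Y/2}\;k^{-1}\,,
\eeq
so the reflection of $\afr$ in the wall is a gauge transformation.

The walls are exactly the points where the dimension of the centralizer of $T$ exceeds its
minimum on $\afr$. These reflections therefore permute the walls. Reflecting successively in
the walls crossed by a generic path, one can map any cell to any other. A closed cell thus
maps continuously onto $\wcal$, and its composition with the conjugacy class of $T$ is
injective. This proves (\ref{complete}) and identifies $\wcal$ with the closed cell.

\end{document}
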